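\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Analysis of the vanishing hyperviscosity limit for conservation laws with nonconvex flux}
\author{Claude}
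\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider scalar conservation laws regularized by a vanishing hyperviscosity of any even order $2s\geq4$. There is no maximum principle, and the known convergence proof for general fluxes assumes a uniform bound on the solutions. We prove convergence without this assumption, for arbitrary initial data in $L^2$. In one dimension we treat every smooth Lipschitz flux that is not affine on a half-line, and every cubic flux. In any dimension we obtain strong convergence for genuinely nonlinear Lipschitz fluxes that do not flatten too quickly at infinity. The main tool is an inequality of Gagliardo--Nirenberg type that is false for general functions but holds for solutions, because the inviscid equation has no nonconstant solutions that are polynomial in space.
\end{abstract}

\tableofcontents

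\section{Introduction}\label{S:intro}
The subject of this paper is the limit $\eps\to0$ in the equation
\begin{equation}\label{E:eq}
\pa_t u^\eps+\dv f(u^\eps)=-\eps^{2s-1}(-\Delta)^s u^\eps,\qquad x\in\R^d,\ t>0,
\end{equation}
with initial condition
\begin{equation}\label{E:ic}
u^\eps(0,\cdot)=u_0\in L^2(\R^d).
\end{equation}
Here $s\geq2$ is an integer, $f\in C^\infty(\R;\R^d)$ with $f(0)=0$, and $\eps\in(0,1]$ is the width of the shock layers. One expects $u^\eps$ to approach a weak solution of
\begin{equation}\label{E:cl}
\pa_t u+\dv f(u)=0 .
\end{equation}
The right-hand side of \eqref{E:eq} is called a hyperviscosity. It damps small scales and hardly affects smooth solutions, which is why it is used to stabilize spectral and other high-order methods \cite{T93}.

For $s=1$ the limit is described by the theory of Kruzhkov \cite{K70}, which rests on the comparison principle. That principle is lost for $s\geq 2$, and the only evident estimate is the $L^2$ energy balance. In \cite{T04}, Tadmor used compensated compactness to prove convergence for $d=1$ and convex $f$, \emph{provided} that $u^\eps$ is bounded in $L^\infty$ uniformly in $\eps$. His way of estimating the entropy production does not depend on convexity, but it does depend on this bound. The same hypothesis appears in recent convergence results for high-order schemes, see for instance \cite{WS26}.

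Unconditional results are known for other higher-order regularizations. Schonbek \cite{S82}, LeFloch and Natalini \cite{LN99}, Kondo and LeFloch \cite{KL02}, and Correia and LeFloch \cite{CL98} treated diffusive-dispersive limits in an $L^p$ setting. In these works a second-order viscosity is present and controls $\na u^\eps$. Otto and Westdickenberg \cite{OW05} treated a thin-film regularization of the Burgers equation. There one can exploit convexity of the flux, for which a single entropy is enough \cite{CL89,P94,DOW04}. For \eqref{E:eq} with a nonconvex flux, or in dimension $d\geq2$, we know of no convergence result that does not assume a uniform bound.

The method of Tartar and Murat \cite{T79,M81} requires control of the production of a large family of entropies $\eta$. After integration by parts, this production is $\eps^{2s-1}\na^s\eta'(u^\eps):\na^su^\eps$. For bounded functions it is controlled by the energy dissipation, by the Gagliardo--Nirenberg inequality. For unbounded functions it is not, even if $\eta$ has compact support. For $s=2$ one would need
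\begin{equation}\label{E:false}
\int_{\{|u|\leq R\}}|\na u|^4\dd x\leq C_R\int|\na^2u|^2\dd x ,
\end{equation}
and for $u=M\sin x$ on one period the two sides grow like $M^3$ and $M^2$. Long, nearly straight ramps cross the range of $\eta$ at almost no cost in dissipation. This phenomenon also underlies Dahlberg's theorem on composition operators in Sobolev spaces \cite{D79}.

Our main observation is that a nonlinear flux does not let such ramps stay straight. If \eqref{E:false}, integrated in time, failed along solutions at slopes $O(1/\eps)$, a blow-up would produce a nonconstant solution of \eqref{E:cl} that is a polynomial in $x$. We show that there is none. This restores the missing inequality (Proposition \ref{P:key}). The steeper ramps are removed by a cutoff, whose derivatives are again controlled by the dissipation. The div-curl lemma is then applied to quantities that vanish where the dissipation gives no control, as is done for a degenerate cross-diffusion system in \cite{BRYZ20}.

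We obtain the following results for every $s\geq2$ and every $u_0\in L^2(\R^d)$.
\begin{itemize}
\item Let $d=1$. Suppose that $f$ is either Lipschitz and not affine on any half-line, or a polynomial of degree three. Then every weak limit of $u^\eps$ solves \eqref{E:cl}, and the convergence is strong if $f$ is not affine on any interval (Theorem \ref{T:1d}). This covers $f(u)=u^3$ and the Buckley--Leverett flux $u^2/(u^2+(1-u)^2)$.
\item Let $d$ be arbitrary. Suppose that $f$ is Lipschitz and genuinely nonlinear, and satisfies condition \eqref{N2} at infinity. Then $u^\eps$ converges strongly, along subsequences, to weak solutions (Theorem \ref{T:md}). This covers, up to an additive constant, the flux $(\sin u,\cos u)$ of Kurganov, Petrova and Popov \cite{KPP07}.
\end{itemize}
We do not prove a uniform $L^\infty$ bound; we show that none is needed. We also do not claim that the limit is unique or equal to the Kruzhkov solution. Fourth-order regularizations of nonconvex laws are known to produce undercompressive shocks \cite{BMS99}.

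Section \ref{S:apriori} collects the energy balance and some local estimates. The inequality that replaces \eqref{E:false} is proved in Section \ref{S:key}, and in Section \ref{S:entropy} it is used to bound the entropy production. Section \ref{S:conv} contains the two convergence theorems.

\section{Energy balance and a-priori estimates}\label{S:apriori}
Throughout the paper one of the following two assumptions is in force.
\begin{itemize}
\item[(L)] $L:=\sup_\R|f'|<\infty$, and there is no half-line $J\subset\R$ such that $f'(J)$ lies in an affine hyperplane of $\R^d$.
\item[(C)] $d=1$ and $f$ is a polynomial of degree three.
\end{itemize}
For $d=1$, the second part of (L) says that $f$ is not affine on any half-line.

We write $u$ for $u^\eps$ in Sections \ref{S:apriori}--\ref{S:entropy}. Points are denoted by $z=(t,x)$, and we set $Q_r(z)=(t-r,t+r)\times B_r(x)$ and $Q_r=Q_r(0)$. The symbol $\na^j$ stands for the full tensor of spatial derivatives of order $j$. Constants may depend on $d$, $s$, $f$ and the parameters of the statement in which they appear, but never on $\eps$ or $u_0$.

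\subsection{Global estimates}
For fixed $\eps$, problem \eqref{E:eq}--\eqref{E:ic} is semilinear and subcritical in $L^2$. Duhamel's formula is solved by contraction in $C([0,T];L^2)$, with the additional norm $\sup_t t^{1/(4s)}\|u(t)\|_{L^\infty}$ in case (C). The time $T$ depends only on $\eps$ and $\|u_0\|_{L^2}$. By the usual bootstrap, the solution is smooth for $t>0$ and belongs to $C((0,T];H^m)$ for all $m$. Testing \eqref{E:eq} with $u$ gives
\begin{equation}\label{E:energy}
\|u(t)\|_{L^2}^2+2\eps^{2s-1}\int_0^t\|\na^su\|_{L^2}^2\dd t'=\|u_0\|_{L^2}^2 ,
\end{equation}
so the solution is global.

We measure the derivatives of order less than $s$ by the inverse length
\[
\mu(z)=\max_{1\leq j\leq s-1}|\na^ju(z)|^{1/j},
\]
and those of order $s$ by the maximal functions
\[
M_1(z)=\sup_{r>0}\fint_{B_r(x)}|\na^su(t,x')|\dd x',\qquad
M_2(z)=\sup_{r>0}\frac1{|Q_r|}\int_{Q_r(z)\cap\{t'>0\}}|\na^su|\dd z' .
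\]

\begin{lem}[consequences of the energy balance]\label{L:global}
We have
\begin{equation}\label{E:max}
\eps^{2s-1}\int_0^\infty\!\!\int_{\R^d}\big(M_1^2+M_2^2\big)\dd z\leq C\|u_0\|_{L^2}^2 .
\end{equation}
For every $T>0$, the measure of $\{t<T,\ \eps\mu>1\}$ tends to zero as $\eps\to0$. In case (C), $u$ is bounded in $L^4_{\loc}([0,\infty)\times\R)$ uniformly in $\eps$.
\end{lem}
\begin{proof}
Estimate \eqref{E:max} follows from \eqref{E:energy} and the Hardy--Littlewood theorem. Interpolation in \eqref{E:energy} gives
\[
\eps^{2j}\int_0^T\|\na^ju\|_{L^2}^2\dd t\leq C_T\,\eps^{j/s}\|u_0\|_{L^2}^2,\qquad 1\leq j\leq s,
\]
which implies the second claim.

For the last claim we use a weighted energy identity, as in Kato's local smoothing estimate \cite{K83}. Let $\Psi(k)=\int_0^k\xi f'(\xi)\dd\xi$ and $\phi(x)=\arctan x$. Then
\[
\frac{\dd}{\dd t}\int\phi\,\frac{u^2}2\dd x=\int\phi'\,\Psi(u)\dd x-\eps^{2s-1}\int\pa_x^s(\phi u)\,\pa_x^su\dd x .
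\]
If $a$ is the leading coefficient of $f$, then $\operatorname{sign}(a)\Psi(k)\geq|a|k^4/2-Ck^2$. The last integral is at most $C\|u\|_{H^s}^2$ in absolute value. Hence \eqref{E:energy} yields $\int_0^T\!\int\phi'u^4\leq C(1+T)\|u_0\|_{L^2}^2$.
\end{proof}

\subsection{Local estimates}
Given $z=(t,x)$ with $t>0$ and $r>0$, the \emph{rescaling of $u$ at $z$ with scale $r$} is $v(\tau,y)=u(t+r\tau,x+ry)$. It solves
\begin{equation}\label{E:v}
\pa_\tau v+\dv f(v)=-\theta(-\Delta)^sv,\qquad\theta=(\eps/r)^{2s-1}.
\end{equation}
Let $\cP$ be the space of polynomials in $y$ of degree at most $s-1$, with a fixed norm $\|\cdot\|$. Let $P_z\in\cP$ be the Taylor polynomial of $v(0,\cdot)$ at $y=0$. The integral form of the remainder gives
\[
|v(0,y)-P_z(y)|\leq C|y|^s\int_0^1|\na^sv(0,\lambda y)|\dd\lambda .
\]
Averaging over $y$, as in \cite{MS99}, we find
\begin{equation}\label{E:taylor}
\fint_{B_K}|v(0,\cdot)-P_z|\dd y\leq CK^sr^sM_1(z),\qquad K>0 .
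\end{equation}
If $d=1$, the same bound holds for $\sup_{B_K}|v(0,\cdot)-P_z|$.

Choose $\phi_\alpha\in C_c^\infty(B_1)$, $|\alpha|\leq s-1$, such that $\int\phi_\alpha y^\beta\dd y=\delta_{\alpha\beta}$ for $|\beta|\leq s-1$. Then $\Pi v=\sum_\alpha(\int v\phi_\alpha\dd y)\,y^\alpha$ is a projection onto $\cP$, and Poincar\'e's inequality reads
\begin{equation}\label{E:poinc}
\|v-\Pi v\|_{L^1(B_K)}\leq C_K\|\na^sv\|_{L^1(B_K)},\qquad K\geq1 .
\end{equation}
If $d=1$, the left-hand side may be replaced by the norm in $L^\infty(B_K)$. For solutions of \eqref{E:v} we have
\begin{equation}\label{E:moment}
\frac{\dd}{\dd\tau}\int v\phi_\alpha\dd y=\int f(v)\cdot\na\phi_\alpha\dd y-\theta\int\na^sv:\na^s\phi_\alpha\dd y .
\end{equation}

\begin{lem}[interior regularity]\label{L:int}
Let $Q'\Subset Q$ be bounded cylinders, and let $v$ be a smooth solution of \eqref{E:v} in $Q$ with $\theta=1$.
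\begin{itemize}
\item[(i)] If $1\leq p\leq q\leq\infty$ and $\frac1p-\frac1q<\frac{2s-1}{d+2s}$, then
\[
\|v\|_{L^q(Q')}\leq C\big(\|f(v)\|_{L^p(Q)}+\|v\|_{L^1(Q)}\big).
\]
\item[(ii)] If $|v|\leq A$ in $Q$, then $|\na^jv|\leq C_{A,j}$ in $Q'$ for every $j$.
\end{itemize}
\end{lem}
\begin{proof}
The fundamental solution $\cK$ of $\pa_\tau+(-\Delta)^s$ is smooth outside the origin and satisfies $|\na^j\cK|\leq C_j(|\tau|^{1/(2s)}+|y|)^{-d-j}$. Let $\chi\in C_c^\infty(Q)$ be equal to $1$ near $\overline{Q'}$. In the equation for $\chi v$, all terms containing derivatives of $\chi$ are supported away from $\overline{Q'}$. Therefore, in $Q'$,
\[
v=-\sum_{i=1}^d\pa_i\cK*(\chi f_i(v))+v_1,\qquad\|v_1\|_{C^j(Q')}\leq C_j\big(\|v\|_{L^1(Q)}+\|f(v)\|_{L^1(Q)}\big).
\]
Since $\na\cK\in L^m_{\loc}$ for $m<\frac{d+2s}{d+1}$, Young's inequality gives (i). Since $s\geq2$, we also have $\na^2\cK\in L^1_{\loc}$. So a bound on $v,\dots,\na^{j-1}v$ gives a bound on $\na^jv$ in a smaller cylinder, and (ii) follows by induction.
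\end{proof}

\begin{lem}[local bound for Lipschitz fluxes]\label{L:lip}
Assume (L). Let $J$ be a bounded interval containing $0$, let $K\geq1$, and let $v$ be a smooth solution of \eqref{E:v} in $J\times B_K$ with $\theta\leq\Theta$. Then
\begin{gather}
\|\pa_\tau\Pi v\|\leq C\big(\|\Pi v\|+\|\na^sv\|_{L^1(B_1)}\big)\qquad\text{in }J,\label{E:ode}\\
\sup_J\|\Pi v\|+\|v\|_{L^1(J\times B_K)}\leq C\big(\|v(0,\cdot)\|_{L^1(B_1)}+\|\na^sv\|_{L^1(J\times B_K)}\big).\label{E:gron}
\end{gather}
\end{lem}
\begin{proof}
Inequality \eqref{E:ode} follows from \eqref{E:moment}, \eqref{E:poinc} and $|f(v)|\leq L|v|$. Gronwall's lemma, applied in both time directions, and \eqref{E:poinc} then give \eqref{E:gron}.
\end{proof}

\begin{lem}[local bound for cubic fluxes]\label{L:cub}
Assume (C) and let $I=(-8,8)$. For all $B,\Theta>0$ there are $\delta_0\in(0,1]$ and $B'>0$ with the following property. Let $J$ be an interval containing $0$, and let $v$ be a smooth solution of \eqref{E:v} in $J\times\overline I$ with $\theta\leq\Theta$. Put $h(\tau)=\|\pa_y^sv(\tau,\cdot)\|_{L^2(I)}$. If $\int_Iv(0,y)^2\dd y\leq B$ and $\int_Jh^2\dd\tau\leq1$, then
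\[
\int_{-7}^7v(\tau,y)^2\dd y\leq B'\qquad\text{for all }\tau\in J\text{ with }|\tau|\leq\delta_0 .
\]
\end{lem}
\begin{proof}
Let $\zeta(y)=1-y^2/64$ and $Y(\tau)=1+\int_I\zeta^sv^2\dd y$. As $\zeta^s$ vanishes to order $s$ on $\pa I$, we have
\[
Y'=2\int_I(\zeta^s)'\,\Psi(v)\dd y-2\theta\int_I\pa_y^s(\zeta^sv)\,\pa_y^sv\dd y ,
\]
with $\Psi$ as in the proof of Lemma \ref{L:global}. Moreover $\|v\|_{H^s(I)}^2\leq C(Y+h^2)$. Thus
\[
|Y'|\leq C\int_I\zeta^{s-1}v^4\dd y+C(Y+h^2).
\]
Define $\rho\in(0,1]$ by $\rho^{3s}=Y/(Y+h^2)$. Every point of $I$ lies in a subinterval of length $2\rho$ on one half of which $\zeta\geq\rho/8$. The Sobolev--Poincar\'e inequality on this subinterval gives
\[
\|v\|_{L^\infty(I)}^2\leq C\big(\rho^{-s-1}Y+\rho^{2s-1}h^2\big)\leq C\rho^{2s-1}(Y+h^2).
\]
Splitting $I$ into $\{\zeta\geq\rho\}$ and $\{\zeta<\rho\}$, we also get
\[
\int_I\zeta^{s-1}v^2\dd y\leq\frac Y\rho+C\rho^s\|v\|_{L^\infty(I)}^2\leq\frac{CY}\rho .
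\]
The product of these two bounds is at most $CY(Y+h^2)$. Hence $|(\log Y)'|\leq C_1(Y+h^2)$. By continuity, $Y\leq Y_1:=(1+B)e^{2C_1}$ as long as $|\tau|\leq\delta_0:=1/Y_1$.
\end{proof}

\begin{lem}[local boundedness]\label{L:bdd}
For every $R>0$ there are $\delta\in(0,1)$ and $A>0$ with the following property. If $t>8\eps$, $|u(z)|\leq R$ and
\begin{equation}\label{E:good}
\eps\mu(z)\leq1,\qquad\eps^sM_1(z)\leq1,\qquad\eps^{2s-d-1}\int_{Q_{8\eps}(z)}|\na^su|^2\dd z'\leq1,
\end{equation}
then $|u|\leq A$ in $Q_{\delta\eps}(z)$.
\end{lem}
\begin{proof}
Let $v$ be the rescaling at $z$ with scale $\eps$, so that $\theta=1$. The assumptions give $\|P_z\|\leq C$ and $\int_{Q_8}|\na^sv|^2\leq1$. By \eqref{E:taylor}, $v(0,\cdot)$ is bounded in $L^1(B_8)$, and in $L^\infty(B_8)$ if $d=1$.

In case (L), \eqref{E:gron} bounds $v$ in $L^1(Q_8)$. Since $|f(v)|\leq L|v|$, finitely many applications of Lemma \ref{L:int}(i) bound $v$ in $L^\infty(Q_1)$.

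In case (C), Lemma \ref{L:cub} bounds $v$ in $L^\infty_\tau L^2_y\cap L^2_\tau H^s_y$ on $(-\delta_0,\delta_0)\times(-7,7)$. The inequality $\|v\|_{L^\infty}^{4s}\leq C\|v\|_{L^2}^{4s-2}\|v\|_{H^s}^2$ then bounds $v$ in $L^{4s+2}$ of this cylinder. So $f(v)$ is bounded in $L^p$ with $\frac1p=\frac3{4s+2}<\frac{2s-1}{2s+1}$. Lemma \ref{L:int}(i) with $q=\infty$ bounds $v$ in $L^\infty(Q_{\delta_0/2})$.
\end{proof}

\section{Estimate of the lower-order derivatives}\label{S:key}
In this section we prove the substitute for \eqref{E:false}. We first exclude the possible blow-up limits.

\subsection{Polynomial solutions}
The proof of the next lemma follows level sets along broken characteristics. For bounded entropy solutions, related arguments with the convex hull of the characteristic speeds appear in \cite{S19}.

\begin{lem}[rigidity]\label{L:rigid}
Assume (L), and let $P\in C^1([0,\infty);\cP)$ solve $\pa_\tau P+\dv f(P)=0$ in $[0,\infty)\times\R^d$. Then $P(0,\cdot)$ is constant.
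\end{lem}
\begin{proof}
Suppose not, and let $m\geq1$ be the largest degree of $P(\tau,\cdot)$ for $\tau\geq0$. Since $|\pa_\tau P|\leq L|\na P|$, the polynomial $\pa_\tau P(\tau,\cdot)$ has degree at most $m-1$. Therefore the homogeneous part of $P(\tau,\cdot)$ of degree $m$ is nonzero and independent of $\tau$.

The range of $P(0,\cdot)$ contains a half-line. By (L), it contains an interval $[a,b]$ such that the convex hull of $f'([a,b])$ contains a ball $B_\rho(c_0)$. Choose $y_\pm$ with $P(0,y_-)=a$ and $P(0,y_+)=b$.

For $k\in\R$ and any point $(\tau_0,y_0)$ with $\tau_0\geq0$, consider
\[
g(\sigma)=P(\tau_0+\sigma,\,y_0+\sigma f'(k))-k,\qquad\sigma\geq0 .
\]
Then $g'=(f'(k)-f'(P))\cdot\na P$, so $|g'|\leq C|g|$ on bounded intervals. Hence both $P\geq k$ and $P\leq k$ are preserved along lines of velocity $f'(k)$.

Let $c\in B_\rho(c_0)$ and write $c=\sum_{j=1}^N\lambda_jf'(k_j)$ as a convex combination, with $b\geq k_1\geq\dots\geq k_N\geq a$. Start at $(0,y_+)$ and move with velocity $f'(k_j)$ for a time $\lambda_j\tau$, in the order $j=1,\dots,N$. After the $j$-th segment we have $P\geq k_j$, so $P(\tau,y_++\tau c)\geq a$. Starting at $(0,y_-)$ and using the opposite order, we get $P(\tau,y_-+\tau c)\leq b$.

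It follows that $a\leq P(\tau,\cdot)\leq b$ on a ball of radius $\rho\tau-|y_+-y_-|$. The coefficients of degree $m$ are therefore $O(\tau^{-m})$ as $\tau\to\infty$. This is a contradiction.
\end{proof}

\subsection{A Gagliardo--Nirenberg inequality for solutions}

\begin{prp}[estimate on $\mu$]\label{P:key}
Let $R,\Lambda>0$ and $S=\{z:\ t>0,\ |u(z)|\leq R,\ 0<\eps\mu(z)\leq\Lambda\}$. Then
\begin{equation}\label{E:key}
\int_S\mu^{2s}\dd z\leq C_{R,\Lambda}\int_0^\infty\!\!\int_{\R^d}|\na^su|^2\dd z .
\end{equation}
\end{prp}
\begin{proof}
We claim that there is $\kappa=\kappa(R,\Lambda)>0$ such that the following holds at every $z\in S$, with $r(z)=1/\mu(z)$. In case (L),
\begin{equation}\label{E:ptL}
M_1(z)+M_2(z)\geq\kappa\,\mu(z)^s .
\end{equation}
In case (C),
\begin{equation}\label{E:ptC}
M_1(z)\geq\kappa\,\mu(z)^s\qquad\text{or}\qquad\int_{Q_{8r(z)}(z)\cap\{t'>0\}}|\pa_x^su|^2\dd z'\geq\kappa\,r(z)^{2-2s}.
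\end{equation}
We prove the claim in Steps 1--3 and deduce \eqref{E:key} in Step 4.

\medskip\noindent{\bf Step 1: blow-up.}
If the claim is false, then for each $n$ it fails with $\kappa=1/n$ for some $\eps_n$, some solution $u_n$ and some point $z_n$. Let $v_n$ be the rescaling of $u_n$ at $z_n$ with scale $r(z_n)$. It solves \eqref{E:v} for $\tau\geq0$, with $\theta_n\leq\Lambda^{2s-1}$. The Taylor polynomials $P_{z_n}$ satisfy
\[
|P_{z_n}(0)|\leq R,\qquad\max_{1\leq j\leq s-1}|\na^jP_{z_n}(0)|^{1/j}=1 .
\]
Along a subsequence they converge to a \emph{nonconstant} $P_0\in\cP$. By \eqref{E:taylor}, $v_n(0,\cdot)\to P_0$ in $L^1_{\loc}(\R^d)$, and locally uniformly if $d=1$.

\medskip\noindent{\bf Step 2: contradiction in case (L).}
The failure of \eqref{E:ptL} gives $\na^sv_n\to0$ in $L^1((0,K)\times B_K)$ for every $K$. By Lemma \ref{L:lip}, the maps $\tau\mapsto\Pi v_n(\tau)$ are bounded and equicontinuous on bounded intervals. A subsequence converges locally uniformly to some $P\in C([0,\infty);\cP)$ with $P(0,\cdot)=P_0$.

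By \eqref{E:poinc}, $v_n\to P$ in $L^1_{\loc}$, and so $f(v_n)\to f(P)$ in $L^1_{\loc}$. The right-hand side of \eqref{E:v} tends to zero in distributions, because $\theta_n$ is bounded. Hence $\pa_\tau P+\dv f(P)=0$. Passing to the limit in \eqref{E:moment} shows that $P\in C^1([0,\infty);\cP)$. This contradicts Lemma \ref{L:rigid}.

\medskip\noindent{\bf Step 3: contradiction in case (C).}
The failure of \eqref{E:ptC} gives $h_n:=\|\pa_y^sv_n\|_{L^2(-8,8)}\to0$ in $L^2(0,1)$. By Lemma \ref{L:cub}, $v_n$ is bounded in $L^\infty(0,\delta_0;L^2(-7,7))$ for some $\delta_0>0$. In particular $\Pi v_n$ is bounded on $[0,\delta_0]$. Since $\|v_n-\Pi v_n\|_{L^\infty(-7,7)}\leq Ch_n$, we obtain
\[
\int_0^{\delta_0}\!\!\int_{-7}^7|v_n-\Pi v_n|^4\dd y\dd\tau\leq C\int_0^{\delta_0}h_n^2\dd\tau\to0 .
\]
Thus $f(v_n)$ is bounded in $L^{4/3}$, and by \eqref{E:moment} so is $\pa_\tau\Pi v_n$. A subsequence of $\Pi v_n$ converges uniformly on $[0,\delta_0]$ to some $P$ with $P(0,\cdot)=P_0$, and $v_n\to P$ in $L^4$. As in Step 2, $P\in C^1([0,\delta_0];\cP)$ and $\pa_\tau P+\pa_yf(P)=0$. This is an identity between polynomials in $y$.

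Let $m\geq1$ be the largest degree of $P(\tau,\cdot)$ on $[0,\delta_0]$. Then $\pa_\tau P$ has degree at most $m$. But at a time when $P$ has degree $m$, the polynomial $\pa_yf(P)$ has degree $3m-1>m$. This is a contradiction.

\medskip\noindent{\bf Step 4: integration.}
In case (L), \eqref{E:key} follows from \eqref{E:ptL} and the $L^2$ bounds for the maximal functions. In case (C), the same argument handles the points that satisfy the first alternative in \eqref{E:ptC}.

Let $S_j$ be the set of the remaining points of $S$ with $2^j\leq r(z)<2^{j+1}$. Since $r\geq\eps/\Lambda$ on $S$, the sets $S_j$ are empty below some index. To $z\in S_j$ we associate the square $Q(z)=Q_{2^{j+4}}(z)$, so that
\begin{equation}\label{E:pay}
\int_{Q(z)\cap\{t'>0\}}|\pa_x^su|^2\dd z'\geq c\,2^{j(2-2s)} .
\end{equation}
We select disjoint squares in order of \emph{increasing} $j$. At stage $j$ we add squares $Q(z)$ with $z\in S_j$, disjoint from all those already chosen, until no more can be added. By \eqref{E:pay} and \eqref{E:energy}, each stage is finite. Denote the chosen points by $z_i\in S_{j_i}$.

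If $z\in S_j$, then $Q(z)$ meets some $Q(z_i)$ with $j_i\leq j$, and so $z\in Q_{2^{j+5}}(z_i)$. Therefore $|S_j|\leq C4^j\,\#\{i:j_i\leq j\}$. Since $s\geq2$, we conclude that
\[
\sum_j\int_{S_j}\mu^{2s}\dd z\leq C\sum_i\sum_{j\geq j_i}2^{j(2-2s)}\leq C\sum_i2^{j_i(2-2s)}\leq C\int_0^\infty\!\!\int_\R|\pa_x^su|^2\dd z .
\]
The last inequality uses \eqref{E:pay} and the disjointness of the chosen squares.
\end{proof}

\begin{remark}
The nonlinearity of $f$ is essential. For $f=0$, the solutions with data $M\phi$ are $M$ times a fixed function, and the scaling in \eqref{E:false} reappears. The argument also does not apply to the Burgers flux, since $y/(1+\tau)$ is then a polynomial solution.
\end{remark}

\section{Entropy production}\label{S:entropy}
We work with entropies whose flux also has compact support. This allows us to discard the steep ramps, which are not covered by Proposition \ref{P:key}, without creating errors along their two sides.

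\begin{dfn}[Compactly supported pair]
A \emph{compactly supported pair} is a pair $(\eta,q)\in C_c^\infty(\R;\R\times\R^d)$ with $q'=\eta'f'$.
\end{dfn}

\begin{prp}[compactness of the entropy production]\label{P:ent}
Assume (L) or (C), and let $(\eta,q)$ be a compactly supported pair. Then, in $\{t>9\eps\}$,
\begin{equation}\label{E:dec}
\pa_t\eta(u^\eps)+\dv q(u^\eps)=g^\eps+\dv_{t,x}H^\eps,
\end{equation}
where $\|g^\eps\|_{L^1(\{t>9\eps\})}\leq C_\eta\|u_0\|_{L^2}^2$ and $H^\eps\to0$ in $L^2_{\loc}((0,\infty)\times\R^d)$. Consequently, along any sequence $\eps\to0$, the left-hand side of \eqref{E:dec} is precompact in $H^{-1}_{\loc}((0,\infty)\times\R^d)$.
\end{prp}
\begin{proof}
Fix $R$ such that $\eta$ and $q$ are supported in $(-R,R)$, and take $\delta$ and $A$ from Lemma \ref{L:bdd}. Unless stated otherwise, all sets below are understood as subsets of $\{t>9\eps\}$.

\medskip\noindent{\bf Step 1: the cutoff.}
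Let $\ell=\delta\eps/4$, and let $\varrho\in C_c^\infty(Q_1)$ be nonnegative with integral $1$. With $\varrho_\ell=\ell^{-d-1}\varrho(\cdot/\ell)$, define
\[
G=\{z:\ t>8\eps,\ |u|\leq A\text{ in }Q_{3\ell}(z)\},\qquad w=\varrho_\ell*\mathbf 1_G,\qquad W=\{z:\ Q_\ell(z)\cap G\neq\emptyset\}.
\]
Then $0\leq w\leq1$, $|\pa_tw|\leq C/\eps$ and $|\na^jw|\leq C_j\eps^{-j}$. Moreover, $w$ vanishes near every point outside $W$.

If $z\in W$, then $|u|\leq A$ in $Q_{2\ell}(z)$. Lemma \ref{L:int}(ii) gives
\begin{equation}\label{E:W}
\eps^j|\na^ju|\leq C\quad\text{in }Q_\ell(z),\qquad0\leq j\leq2s .
\end{equation}
In particular $\eps\mu\leq\Lambda$ on $W$, for a constant $\Lambda$ depending on $R$.

Let $E$ be the set of points at which one of the three inequalities in \eqref{E:good} fails. If $|u(z)|\leq R$ and $z\notin E$, then $|u|\leq A$ in $Q_{4\ell}(z)$ by Lemma \ref{L:bdd}. Hence $Q_\ell(z)\subset G$, and
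\begin{equation}\label{E:one}
w=1\ \text{ near every point of }\{|u|\leq R\}\setminus E .
\end{equation}

\medskip\noindent{\bf Step 2: the exceptional sets.}
By Chebyshev's inequality, Fubini's theorem, \eqref{E:energy} and \eqref{E:max}, the second and third inequalities in \eqref{E:good} fail only on a set of measure at most $C\eps\|u_0\|_{L^2}^2$. Together with Lemma \ref{L:global}, this shows that
\begin{equation}\label{E:Esmall}
|E\cap\{t<T\}|\to0\qquad\text{for every }T .
\end{equation}
Put $W_R=W\cap\{|u|\leq R\}$ and $\Gamma=W_R\cap E$. Proposition \ref{P:key} applies on $W_R$ and gives
\[
|W_R\cap\{\eps\mu>1\}|\leq\eps^{2s}\int_{W_R}\mu^{2s}\dd z\leq C\eps\|u_0\|_{L^2}^2 .
\]
Thus $|\Gamma|\leq C\eps\|u_0\|_{L^2}^2$. The function
\[
N=\big(\mu+|\na^su|^{1/s}\big)\mathbf 1_{W_R}+\eps^{-1}\mathbf 1_\Gamma
\]
therefore satisfies
\begin{equation}\label{E:N}
\eps^{2s-1}\int N^{2s}\dd z\leq C\|u_0\|_{L^2}^2 .
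\end{equation}

\medskip\noindent{\bf Step 3: the localized entropy balance.}
Let $\psi=w\,\eta'(u)$. Applying the product rule $s$ times, we get
\[
\psi\,(-\Delta)^su=\na^s\psi:\na^su+\dv F,\qquad|F|\leq C\sum_{j=0}^{s-1}|\na^j\psi|\,|\na^{2s-1-j}u| .
\]
Multiplying \eqref{E:eq} by $\psi$ then gives \eqref{E:dec} with
\begin{align*}
g^\eps&=\eta(u)\,\pa_tw+q(u)\cdot\na w-\eps^{2s-1}\na^s\psi:\na^su,\\
H^\eps&=(1-w)\big(\eta(u),q(u)\big)-\big(0,\eps^{2s-1}F\big).
\end{align*}
The function $g^\eps$ vanishes outside $W_R$. By \eqref{E:one}, the derivatives of $w$ vanish on $W_R\setminus\Gamma$. So on $W_R$ we have
\[
|\pa_tw|+|\na w|\leq C\eps^{-1}\mathbf 1_\Gamma\leq C\eps^{2s-1}N^{2s},\qquad|\na^jw|+|\na^ju|\leq CN^j\quad(1\leq j\leq s).
\]
The chain and product rules yield $|\na^s\psi|\leq CN^s$. Hence $|g^\eps|\leq C\eps^{2s-1}N^{2s}$, and the $L^1$ bound follows from \eqref{E:N}.

\medskip\noindent{\bf Step 4: the flux terms.}
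The first term in $H^\eps$ is bounded, and it vanishes outside $E$ by \eqref{E:one}. It tends to zero in $L^2_{\loc}$ by \eqref{E:Esmall}.

By \eqref{E:W} we have $|\na^j\psi|\leq C\eps^{-j}\mathbf 1_W$ for $j\leq s-1$, and so
\[
\eps^{2s-1}|F|\leq C\,\mathbf 1_W\sum_{m=s}^{2s-1}\eps^m|\na^mu|\leq C .
\]
Let $z\in W$, and let $v$ be the rescaling at $z$ with scale $\eps$. By \eqref{E:W}, $\na^sv(0,\cdot)$ is bounded in $C^s(B_{\delta/4})$. Its norm in $L^1(B_{\delta/4})$ is at most $C\eps^sM_1(z)$. Interpolating between these two norms, we find $\gamma>0$ such that
\[
\eps^{2s-1}|F|\leq C(\eps^sM_1)^\gamma .
\]
The right-hand side tends to zero in measure by \eqref{E:max}. Therefore $H^\eps\to0$ in $L^2_{\loc}$.

Finally, the left-hand side of \eqref{E:dec} is bounded in $W^{-1,\infty}$. It is the sum of a sequence bounded in $L^1_{\loc}$ and a sequence precompact in $H^{-1}_{\loc}$. By Murat's lemma \cite{M81,T79}, any such sequence is precompact in $H^{-1}_{\loc}$.
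\end{proof}

\section{Convergence analysis}\label{S:conv}

\subsection{Weak solutions}

\begin{dfn}[Weak solution]\label{D:weak}
A function $u\in L^\infty(0,\infty;L^2(\R^d))$ is a \emph{weak solution} of \eqref{E:cl} with datum $u_0$ if $f(u)\in L^1_{\loc}([0,\infty)\times\R^d)$, if $\|u(t)\|_{L^2}\leq\|u_0\|_{L^2}$ for a.e.~$t$, and if
\[
\int_0^\infty\!\!\int_{\R^d}\big(u\,\pa_t\phi+f(u)\cdot\na\phi\big)\dd x\dd t+\int_{\R^d}u_0\,\phi(0,\cdot)\dd x=0
\]
for all $\phi\in C_c^\infty([0,\infty)\times\R^d)$.
\end{dfn}

By \eqref{E:energy}, every sequence $\eps\to0$ has a subsequence along which $u^\eps\rightharpoonup u$ weakly-$*$ in $L^\infty(0,\infty;L^2)$, and the limit obeys the energy inequality. The right-hand side of \eqref{E:eq} tends to zero in distributions. The fluxes $f(u^\eps)$ are bounded in $L^2_{\loc}([0,\infty)\times\R^d)$ in case (L), and in $L^{4/3}_{\loc}([0,\infty)\times\R)$ in case (C). So $u$ is a weak solution as soon as the weak limit of $f(u^\eps)$ is $f(u)$.

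\subsection{One space dimension}

\begin{thm}[Convergence in one dimension]\label{T:1d}
Let $d=1$, $s\geq2$ and $u_0\in L^2(\R)$. Assume that $f$ is either smooth, Lipschitz and not affine on any half-line, or a polynomial of degree three. Then every sequence $\eps\to0$ has a subsequence such that
\[
u^\eps\rightharpoonup u\quad\text{and}\quad f(u^\eps)\rightharpoonup f(u)\qquad\text{weakly in }L^1_{\loc}([0,\infty)\times\R),
\]
where $u$ is a weak solution of \eqref{E:cl} with datum $u_0$. If $f$ is not affine on any interval, then $u^\eps\to u$ strongly in $L^p_{\loc}([0,\infty)\times\R)$ for all $p<2$. For cubic $f$ this holds for all $p<4$.
\end{thm}
\begin{proof}
Let $\nu=\nu_{t,x}$ be the Young measure of a subsequence, and write $\langle g\rangle=\int g\dd\nu$. It suffices to show that, for a.e.~$(t,x)$, $f$ is affine on the convex hull of $\supp\nu$. Indeed, this gives $\langle f\rangle=f(u)$, and it forces $\nu$ to be a Dirac mass if $f$ is not affine on any interval. The assertions then follow from the uniform bounds in $L^2_{\loc}$ and $L^4_{\loc}$.

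We adapt the argument of Tartar \cite{T79} and its variant in \cite{CL89} to compactly supported pairs. By assumption, the open set $O=\{f''\neq0\}$ is unbounded from above and from below.

\medskip\noindent{\bf Step 1: two pairs.}
Let $\varphi\in C_c^\infty(\R)$ satisfy $\supp\varphi'\subset O$, and define
\[
\eta=\varphi'/f'',\qquad q=f'\eta-\varphi,\qquad\tilde\eta=f'\eta+\varphi,\qquad\tilde q=(f')^2\eta .
\]
Since $\varphi'=f''\eta$, we have $q'=f'\eta'$ and $\tilde q'=f'\tilde\eta'$. So $(\eta,q)$ and $(\tilde\eta,\tilde q)$ are compactly supported pairs, and $\eta\tilde q-\tilde\eta q=\varphi^2$. Proposition \ref{P:ent} and the div-curl lemma \cite{T79} give
\[
\langle\eta\tilde q-\tilde\eta q\rangle=\langle\eta\rangle\langle\tilde q\rangle-\langle\tilde\eta\rangle\langle q\rangle ,
\]
that is,
\begin{equation}\label{E:tartar}
\langle\varphi^2\rangle-\langle\varphi\rangle^2=\langle\eta\rangle\langle(f')^2\eta\rangle-\langle f'\eta\rangle^2 .
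\end{equation}
By separability, for a.e.~$(t,x)$ this holds for all such $\varphi$ simultaneously. We fix such a point.

\medskip\noindent{\bf Step 2: reduction of $\nu$.}
Call $a\in O$ \emph{regular} if $\rho(a)=\lim_{h\to0}\nu([a-h,a+h])/(2h)$ exists and is finite. Almost every point of $O$ is regular, and regular points are not atoms.

Let $a<b$ be regular. Take for $\varphi$ the convolution of $\mathbf 1_{[a,b]}$ with a symmetric decreasing mollifier, and let its width tend to zero. For continuous $g$ we have
\[
\langle g\eta\rangle\to\alpha g(a)-\beta g(b),\qquad\alpha=\frac{\rho(a)}{f''(a)},\quad\beta=\frac{\rho(b)}{f''(b)} .
\]
Hence \eqref{E:tartar} becomes
\begin{equation}\label{E:ab}
\nu([a,b])\big(1-\nu([a,b])\big)=-\alpha\beta\,\big(f'(a)-f'(b)\big)^2 .
\end{equation}
We distinguish whether or not $\nu$ charges $O$.

\smallskip\noindent{\em Case 1: $\nu(O)>0$.}
If $a$ and $b$ lie in the same component of $O$, then $\alpha\beta\geq0$, and \eqref{E:ab} gives $\nu([a,b])\in\{0,1\}$. Some such interval has positive mass, hence full mass. Subdividing it repeatedly at regular points, we find that $\nu$ is a Dirac mass.

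\smallskip\noindent{\em Case 2: $\nu(O)=0$.}
Now every point of $O$ is regular, with $\rho=0$. So $\nu([a,b])\in\{0,1\}$ for all $a<b$ in $O$. As $O$ is unbounded in both directions, there are $a,b\in O$ with $\nu([a,b])=1$. If some $c\in O$ lay strictly between two points of $\supp\nu$, we would have $0<\nu([a,c])<1$, which is impossible. Thus $f''=0$ in the interior of the convex hull of $\supp\nu$.
\end{proof}

\subsection{Several space dimensions}
We now assume that $f'$ is bounded and that the genuine nonlinearity condition of Lions, Perthame and Tadmor \cite{LPT94} holds:
\begin{equation}\label{N1}
\big|\{k\in\R:\ \tau+\xi\cdot f'(k)=0\}\big|=0\qquad\text{for all }(\tau,\xi)\in\R^{1+d}\setminus\{0\}.
\end{equation}
This implies (L). We also require that
\begin{equation}\label{N2}
\limsup_{A\to\infty}A\,\omega(A)=\infty,\qquad\text{where}\quad\omega(A)=\inf_{|\xi|=1}\ \osc_{|k|>A}\ \xi\cdot f'(k).
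\end{equation}
Condition \eqref{N2} says that $f'$ does not collapse onto a hyperplane at rate $1/A$ or faster. If $f'$ is periodic and satisfies \eqref{N1}, then $\omega$ is a positive constant and \eqref{N2} holds.

\begin{thm}[Convergence in any dimension]\label{T:md}
Let $d\geq1$, $s\geq2$ and $u_0\in L^2(\R^d)$. Assume that $f$ is smooth and Lipschitz and satisfies \eqref{N1} and \eqref{N2}. Then every sequence $\eps\to0$ has a subsequence such that
\[
u^\eps\to u\qquad\text{strongly in }L^p_{\loc}([0,\infty)\times\R^d)\text{ for all }p<2,
\]
where $u$ is a weak solution of \eqref{E:cl} with datum $u_0$.
\end{thm}
\begin{proof}
Fix a sequence $\eps\to0$. Let $\mathbf a(k)=(1,f'(k))$, and for $\psi\in C_c^\infty(\R)$ let
\[
\Phi_\psi(k)=\int_0^k\psi(k')\,\mathbf a(k')\dd k' .
\]

\noindent{\bf Step 1: $\dv_{t,x}\Phi_\psi(u^\eps)$ is precompact in $H^{-1}_{\loc}$ for every $\psi$.}
If $\int_\R\psi\,\mathbf a=0$, then $\Phi_\psi$ is a constant plus a compactly supported pair, and Proposition \ref{P:ent} applies. We reduce the general case to this one by a correction at large values of $k$.

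Let $\zeta=(\tau,\xi)$ be a unit vector, and note that $\omega(A)\leq2L$. Considering separately the cases $|\xi|\geq\frac1{2(1+L)}$ and $|\xi|<\frac1{2(1+L)}$, we obtain
\[
\sup_{|k|>A}|\zeta\cdot\mathbf a(k)|\geq\max\Big\{\frac{|\xi|\,\omega(A)}2,\ |\tau|-L|\xi|\Big\}\geq\frac{\omega(A)}{4(1+L)} .
\]
The left-hand side is the support function of the convex set
\[
\Big\{\int_\R\tilde\psi\,\mathbf a\dd k:\ \tilde\psi\in C_c^\infty(\{|k|>A\}),\ \|\tilde\psi\|_{L^1}\leq1\Big\}\subset\R^{1+d}.
\]
This set therefore contains the open ball of radius $\omega(A)/(4(1+L))$ about the origin. Hence there is $\psi_A\in C_c^\infty(\{|k|>A\})$ with
\[
\int_\R\psi_A\,\mathbf a\dd k=\int_\R\psi\,\mathbf a\dd k,\qquad\|\psi_A\|_{L^1}\leq\frac{C_\psi}{\omega(A)} .
\]
Proposition \ref{P:ent} applies to $\Phi_{\psi-\psi_A}$. The remainder $\Phi_{\psi_A}$ vanishes on $[-A,A]$ and is bounded by $C_\psi/\omega(A)$. By \eqref{E:energy} and Chebyshev's inequality,
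\[
\|\Phi_{\psi_A}(u^\eps)\|_{L^2((0,T)\times\R^d)}\leq\frac{C_\psi\sqrt T\,\|u_0\|_{L^2}}{A\,\omega(A)}\qquad\text{for all }\eps .
\]
By \eqref{N2}, the right-hand side can be made arbitrarily small. So $\dv_{t,x}\Phi_\psi(u^\eps)$ is locally within any prescribed $H^{-1}$ distance of a precompact set, and is itself precompact.

\medskip\noindent{\bf Step 2: velocity averaging.}
This step is the standard argument of \cite{G90,LPT94}; we include it for completeness. Fix $\phi\in C_c^\infty((0,\infty)\times\R^d)$ and put
\[
\chi^\eps(z,k)=\phi(z)\big(\mathbf 1_{0<k<u^\eps(z)}-\mathbf 1_{u^\eps(z)<k<0}\big).
\]
This sequence is bounded in $L^2(\R^{1+d}\times\R)$, and $\int\psi\,\mathbf a\,\chi^\eps\dd k=\phi\,\Phi_\psi(u^\eps)$. By Step 1, the divergence of this field is precompact in $H^{-1}(\R^{1+d})$. Denoting by $\hat\chi^\eps(\zeta,k)$ the Fourier transform in $z$, we infer
\begin{equation}\label{E:tail}
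\lim_{K\to\infty}\ \sup_\eps\int_{|\zeta|>K}\Big|\int\psi(k)\,\frac{\mathbf a(k)\cdot\zeta}{|\zeta|}\,\hat\chi^\eps(\zeta,k)\dd k\Big|^2\dd\zeta=0\qquad\text{for all }\psi\in C_c^\infty(\R).
\end{equation}

Fix $\psi$ and $\lambda>0$. For a unit vector $\zeta_0$, let
\[
\tilde\psi=\psi\,\frac{\mathbf a\cdot\zeta_0}{(\mathbf a\cdot\zeta_0)^2+\gamma} .
\]
By \eqref{N1} and dominated convergence, $\|\psi-\tilde\psi\,\mathbf a\cdot\zeta_0\|_{L^2}<\lambda$ for small $\gamma>0$. The inequality persists, with the same $\tilde\psi$, when $\zeta_0$ is replaced by nearby unit vectors. We can thus split the sphere into finitely many Borel sets, each with its own function $\tilde\psi_i$. On the cone over the $i$-th set,
\[
\Big|\int\psi\,\hat\chi^\eps\dd k\Big|\leq\lambda\,\|\hat\chi^\eps(\zeta,\cdot)\|_{L^2}+\Big|\int\tilde\psi_i\,\frac{\mathbf a\cdot\zeta}{|\zeta|}\,\hat\chi^\eps\dd k\Big| .
\]
We square, integrate over $|\zeta|>K$, use \eqref{E:tail}, and then let $\lambda\to0$. This shows that the Fourier tails of $\int\psi\chi^\eps\dd k$ are uniformly small in $L^2$. These functions are supported in a fixed compact set, so they are precompact in $L^2$.

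\medskip\noindent{\bf Step 3: conclusion.}
Take $0\leq\psi\leq1$ with $\psi=1$ on $[-A,A]$. Then
\[
\Big\|\phi u^\eps-\int\psi\chi^\eps\dd k\Big\|_{L^1}\leq\int_{\{|u^\eps|>A\}}|\phi u^\eps|\dd z\leq\frac{C_\phi\|u_0\|_{L^2}^2}A .
\]
Hence $\phi u^\eps$ is precompact in $L^1$ for every $\phi$, and a subsequence of $u^\eps$ converges almost everywhere. By \eqref{E:energy} it converges in $L^p_{\loc}([0,\infty)\times\R^d)$ for $p<2$. Since $f$ is Lipschitz, $f(u^\eps)\to f(u)$ in the same spaces, and $u$ is a weak solution.
\end{proof}

\begin{remark}
Whenever the convergence is strong, we can pass to the limit in \eqref{E:dec}. For every compactly supported pair, $\pa_t\eta(u)+\dv q(u)$ is then a measure on $(0,\infty)\times\R^d$ of total variation at most $C_\eta\|u_0\|_{L^2}^2$.
\end{remark}

\begin{remark}
Condition \eqref{N2} is used only in Step 1 of the last proof, and we do not know whether it can be dropped for $d\geq2$. Superlinear fluxes other than the one-dimensional cubic ones are not covered by our results.
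\end{remark}

\end{document}
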